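\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{stat}{Statement}[section]
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{``Tripods'' and Conserved Quantities of\\ Quantum Spin Lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three spin chains meeting at one site, a ``Tripod'', obstruct higher conservation laws. We deduce that in dimension $d\geq 2$ the local charges of any finite-range two-body Hamiltonian with injective longest bonds have at most four-body terms. For non-degenerate exchange interactions, with any spin, fields and disorder, we find all few-body conserved operators, local or not. They are polynomials in the Hamiltonian and the global symmetry generators.
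\end{abstract}

\tableofcontents

\section{Introduction}

The Heisenberg chain has two families of hidden conserved quantities. The first consists of the local charges, whose terms act on $3,4,5,\dots$ consecutive spins. The members of the second are not local in space, but they still involve only a few spins at a time. An example is the Yangian generator $\sum_{x<y}\vec S_x\times\vec S_y$ of the infinite chain \cite{Be}. It has long been believed that such structures disappear in two or more dimensions, as they do in field theory by the Coleman--Mandula theorem \cite{CM}. Some non-degeneracy of the interaction has to be assumed, as the classical Ising model and Kitaev's honeycomb model \cite{Ki} show.

Rigorous results are recent. Extending Shiraishi's method \cite{Sh}, Shiraishi and Tasaki \cite{ST} excluded non-trivial local charges for the spin-$\frac12$ XY and XYZ models on hypercubic lattices. The quantum Ising, compass, Hubbard and Holstein models were treated in \cite{Ch,FT,Fu,IS}. Hokkyo \cite{Ho} found general tests for injective interactions. Their further hypotheses have to be checked for each model, which he did, for instance, for the spin-$\frac12$ XYZ model on the triangular lattice. De Roeck, Hannani and Mehta \cite{DHM} showed that the absence of local charges passes from one member of an analytic family to almost all members.

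Two questions remain. The first is whether the dimension and the injectivity alone forbid a tower of local charges, whatever the model. The second is what happens when the terms of a charge have unbounded spatial range. The proofs above start from a term of maximal width, and the removal of this restriction is raised as an open problem in \cite{ST}.

In this paper we answer the first question for two-body interactions, and the second one for few-body charges. The dimension is always $d\geq2$, and neither symmetry nor translation invariance is assumed.
\begin{itemize}
\item If the longest bonds are injective, a local charge has at most four-body terms (Statement \ref{main1}).
\item For a non-degenerate exchange interaction on a torus of side $L$, every conserved operator with at most $\mathrm{const}\cdot L^{1/4}$ spins in each term is a polynomial in $H$ and the global symmetry generators (Statement \ref{main2}). This covers the Heisenberg, XY and XYZ models of any spin, the $SU(n)$ magnets and generic two-body interactions.
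\item For the same models on $\Z^d$, a few-body charge whose tails decay, however slowly, is a multiple of $H$ plus one-site terms (Statement \ref{main3}).
\end{itemize}
Quasi-local charges with an unbounded number of spins per term are not covered.

The proofs use three known devices: the shift of a support \cite{Sh,ST}, the appending of a transverse bond to a string \cite{ST}, and Hokkyo's description of leading terms on a chain \cite{Ho}. We order the terms of a charge by the number of spins instead of the width. The leading equation can then be restricted to any subset of the lattice, and it can be solved on a ``Tripod''.

The plan is the following. Section 2 fixes the notation and derives the leading equation. Sections 3 and 4 reduce this equation to a ``Tripod'' and solve it there. Section 5 treats local charges, and Section 6 treats charges without locality.

\section{Preliminaries: bonds, weights and the leading equation}

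The lattice is $\Z^d$ or a large torus $(\Z/L\Z)^d$, with $d\geq2$. Fix a finite set $D=-D\subset\Z^d\setminus\{0\}$ generating $\Z^d$. Sites $x,y$ are \emph{neighbours}, $x\sim y$, if $y-x\in D$, and then $e=\{x,y\}$ is a \emph{bond}. The bond is \emph{long} if $y-x$ is a vertex of the convex hull of $D$. The words ``connected'' and ``component'' refer to this graph. Distances are taken in the maximum norm. The constants in all estimates $O(\cdot)$ depend only on $D$.

Each site carries the space $\mathbb{C}^n$, $n\geq2$. Let $\g$ be the space of traceless $n\times n$ matrices, and let $\g_S=\bigotimes_{x\in S}\g$. An operator has a unique expansion
\begin{equation}\label{exp}
Q\;=\;\sum_S Q_S\;,\qquad Q_S\in\g_S\;.
\end{equation}
Its \emph{weight} is the largest $|S|$ with $Q_S\neq0$. On $\Z^d$ the sum (\ref{exp}) over finite sets is formal, constants are ignored, and $Q$ is \emph{local} if the sets with $Q_S\neq0$ have bounded diameter. The Hamiltonian is
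\begin{equation}\label{H}
H\;=\;\sum_e h_e+F\;,\qquad F\;=\;\sum_x f_x\;,
\end{equation}
with Hermitian $h_e\in\g_e$ and $f_x\in\g$, which may depend on the position. The fields $f_x$ are always arbitrary. A \emph{charge} is a solution of $[H,Q]=0$. On $\Z^d$ this equation is understood component by component, each component being a finite sum.

Following \cite{Ho}, call the bond $\{x,y\}$ \emph{injective} if $h_{xy}$ commutes with no non-zero traceless matrix placed at $x$ or at $y$. For such a bond, the map
\begin{equation}\label{inj}
\g_S\to\g_{S\cup\{y\}}\;,\quad Z\mapsto[h_{xy},Z]\qquad (x\in S,\;\; y\notin S)
\end{equation}
is injective. We use two conditions, of which the second implies the first.
\begin{itemize}
\item[\textbf{(I)}] All long bonds are injective.
\item[\textbf{(E)}] The interaction is a \emph{non-degenerate exchange}: $h_e=\sum J_e^{\alpha\beta}A_\alpha\otimes A_\beta$ with an invertible matrix $J_e$ for every bond. Here the $A_\alpha$ form a Hermitian basis of a fixed space $\ma\subset\g$. This space has zero centraliser in $\g$, and it is not a direct sum of two non-zero subspaces commuting with each other.
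\end{itemize}
The requirements on $\ma$ hold whenever $\ma$ generates a simple Lie algebra acting irreducibly on $\mathbb{C}^n$. Thus $\ma$ may be spanned by three components of a spin of any magnitude, or by two of them. It may also be the whole $\g$, which is the case for the $SU(n)$ exchange and for generic $h_e$.

A \emph{family of weight $m$} is a collection $z=(z_S)_{|S|=m}$ with $z_S\in\g_S$. It is \emph{connected} if $z_S=0$ for all disconnected $S$. Define a family of weight $m+1$ by
\begin{equation}\label{d}
(\partial z)_T\;=\;\sum_{y\in T}\;\sum_{x\in T,\;x\sim y}[\,h_{xy}\,,\,z_{T\setminus\{y\}}\,]\;.
\end{equation}
If $z$ is connected, so is $\partial z$.

Let $Q$ be a charge of weight $m\geq1$, and let $z=(Q_S)_{|S|=m}$ be its \emph{leading part}. A commutator with a field, or with a bond lying inside $S$, does not enlarge $S$. Therefore the part of $[H,Q]$ of weight $m+1$ gives the \emph{leading equation}
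\begin{equation}\label{lead}
\partial z\;=\;0\;.
\end{equation}
The fields have dropped out, and the equation for $T$ involves only the subsets of $T$.

\section{The reduction: a ``Tripod''}

In this section and the next one we work on $\Z^d$ and assume (I). Only bounded neighbourhoods are used, so the results apply to a large torus as well.

A ``Tripod'' consists of a central site and three infinite paths of long bonds starting from it, with no other bonds between these sites. The paths are its \emph{legs}.

\begin{stat}\label{geom}
There are vertices $u_1,u_2,u_3$ of the convex hull of $D$ such that, for every $x$, the three rays $x+iu_1$, $x+iu_2$, $x+iu_3$, $i\geq0$, form a ``Tripod''.
\end{stat}
\pf Choose a linear surjection $\mathbb{R}^d\to\mathbb{R}^2$ which is injective on $\Z^d$, and identify $D$ with its image. A vertex of the resulting polygon comes from a vertex of the original hull. Take as a basis two vertices with the largest determinant. Then $D\subset[-1,1]^2$, and no two points of $D$ have determinant greater than $1$. In particular, $(1,1)$ and $(1,-1)$ cannot both lie in $D$.

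If neither does, take $(1,0)$, $(0,1)$, $(0,-1)$. Otherwise, after a reflection, $(1,1)\in D$. Being a corner of the square, it is a vertex, and we take $(1,0)$, $(0,1)$, $(-1,-1)$. In both cases a difference of two non-consecutive sites either leaves the square or is one of the corners absent from $D$.
\epf

Put $u=u_1$. Fix a linear function $\ell$ with $\ell(u)=1$ and $\ell<1$ on $D\setminus\{u\}$. For a finite set $S$ and $x_0\in S$, put $x_i=x_0+iu$. We say that the ray $x_1,\dots,x_\nu$ is \emph{free} if it lies outside $S$ and each $x_i$ has only one neighbour in $S\cup\{x_1,\dots,x_{i-1}\}$, namely $x_{i-1}$. If $x_0$ maximises $\ell$ on $S$, the ray is free for every $\nu$, because $\ell(x_i-y)\geq1$ for all $y$ in that union.

\begin{stat}\label{shift}
Let $z_S\neq0$, let the ray $x_1,\dots,x_\nu$ be free, and let $\partial z$ vanish on the subsets of $S\cup\{x_1,\dots,x_\nu\}$. Then this union has a subset $S'$ with $z_{S'}\neq0$ which contains $x_\nu$ and meets every component of $S$ not containing $x_0$.
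\end{stat}
\pf For $\nu=0$ take $S'=S$. Suppose $S'$ has been found for $\nu-1$, and put $T=S'\cup\{x_\nu\}$. The term $y=x_\nu$ in (\ref{d}) is non-zero by (\ref{inj}). Hence there is another $y\in T$, having a neighbour in $T$, with $z_{T\setminus\{y\}}\neq0$. If $y$ lies in a component of $S$ not containing $x_0$, its neighbour lies in the same component. So $T\setminus\{y\}$ has the required properties.
\epf

Suppose $z$ is connected and has weight $k+1$. Take $x_0$ with the largest $\ell$, and $\nu=k$. The set $S'$ is connected, has $k+1$ sites and contains $x_k$, so $S'=\{x_0,\dots,x_k\}$. Thus
\begin{equation}\label{segment}
z_S\neq0\quad\Longrightarrow\quad z_{\{x_0,\,x_0+u,\,\dots,\,x_0+ku\}}\neq0\;.
\end{equation}
This segment is the beginning of a leg of the ``Tripod'' centred at $x_0$.

\section{Equations for the ``Tripod''}

Let $z$ be a connected solution of (\ref{lead}) of weight $k+1$, where $k\geq1$. Put $\ep=(-1)^{k-1}$.

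Consider first the line formed by two legs. Denote its consecutive bond operators by $g_i$, and let $q_i$ be the value of $z$ on the segment with the bonds $g_i,\dots,g_{i+k-1}$. Removing an interior site disconnects a segment, so (\ref{lead}) becomes
\begin{equation}\label{line}
[q_i,g_{i+k}]\;=\;[g_i,q_{i+1}]\;.
\end{equation}
Operators on non-consecutive bonds commute. Hence a nested commutator $[g_i,\dots,g_{i+k-1}]$ does not depend on the bracketing, and reversal of the order multiplies it by $\ep$. The next fact is essentially Theorem 2 of \cite{Ho}.

\begin{stat}\label{path}
There are two-site operators $g'_i\in\g\otimes\g$, placed on the same bonds as $g_i$, such that
\begin{equation}\label{prime}
[g'_i,g_{i+1}]=[g_i,g'_{i+1}]\;,\qquad q_i=[g_i,\dots,g'_j,\dots,g_{i+k-1}]
\end{equation}
for every position $j$ of the prime. Each such formula for $q_i$ determines $g'_j$ uniquely.
\end{stat}
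\pf For $k=1$ take $g_i'=q_i$. For $k\geq2$, the two sides of (\ref{line}) are obtained by injective maps (\ref{inj}) acting at two different sites. Their common value lies in the image of the tensor product of these maps. So there is $p_{i+1}$ with
\[
q_i=[g_i,p_{i+1}]\;,\qquad q_{i+1}=[p_{i+1},g_{i+k}]\;.
\]
The two resulting expressions for $q_{i+1}$ show that the $p_i$ satisfy (\ref{line}) with $k-1$ in place of $k$. Induction gives (\ref{prime}), the first relation allowing the prime to be moved. Uniqueness follows from (\ref{inj}).
\epf

Now take all three legs. Denote their bond operators, counted from the centre, by $a_i$, $b_i$, $c_i$, $i\geq1$, and abbreviate $a=a_1$, $b=b_1$, $c=c_1$. Let $z(i,j,l)$, $i+j+l=k$, be the value of $z$ on the set formed by the centre and the first $i$, $j$, $l$ bonds of the legs. Define $a'$ by
\begin{equation}\label{aprime}
z(k,0,0)\;=\;[a_k,\dots,a_2,a']\;,
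\end{equation}
and define $b',c'$ in the same way. A line runs inwards along one leg and outwards along the other, so Statement \ref{path} gives
\begin{equation}\label{pair}
[a',b]=\ep[a,b']\;,\qquad [b',c]=\ep[b,c']\;,\qquad [c',a]=\ep[c,a']\;.
\end{equation}
The junction imposes one more set of equations, which is our main tool.

\begin{stat}\label{tripod}
Let $k\geq2$, and put $X=[[a',b],c]$, $Y=[[b',c],a]$, $W=[[c',a],b]$. Then
\begin{equation}\label{tri}
(k-1)X=\ep(Y+W)\;,\quad (k-1)Y=\ep(W+X)\;,\quad (k-1)W=\ep(X+Y)\;.
\end{equation}
\end{stat}
\pf Put $\mathcal{A}_i=\ad a_i\cdots\ad a_2$ and $\mathcal{B}_j=\ad b_j\cdots\ad b_2$, with $\mathcal{A}_1=\mathcal{B}_1=1$. These maps do not act at the centre, so each commutes with the adjoint action of the bonds of the other legs. For $i+j=k$ and $i,j\geq1$, Statement \ref{path} gives
\begin{equation}\label{values}
\begin{array}{l}
z(i,j,0)=(-1)^{j-1}\mathcal{A}_i\mathcal{B}_j[a',b]\;,\\[2mm]
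z(k-1,0,1)=\mathcal{A}_{k-1}[a',c]\;,\qquad z(0,k-1,1)=\mathcal{B}_{k-1}[b',c]\;.
\end{array}
\end{equation}
The leading equation for the set $(i,j,1)$ has one term for each of its three ends:
\begin{equation}\label{three}
[c,z(i,j,0)]+[a_i,z(i-1,j,1)]+[b_j,z(i,j-1,1)]\;=\;0\;.
\end{equation}

We prolong all these equations to the same set $(k-1,k-1,1)$. For $0\leq i\leq k-1$ let
\[
E_i=(\ad a_{k-1}\cdots\ad a_{i+1})(\ad b_{k-1}\cdots\ad b_{k-i})\,z(i,k-1-i,1)\;,
\]
with empty products equal to $1$. Commuting (\ref{three}) with the missing bonds of the first two legs, we get
\[
-\mathcal{A}_{k-1}\mathcal{B}_{k-1}X+(-1)^{k-i-1}(E_{i-1}+E_i)\;=\;0\;,\qquad 1\leq i\leq k-1\;.
\]
The sum over $i$ telescopes to
\[
(k-1)\,\mathcal{A}_{k-1}\mathcal{B}_{k-1}X\;=\;-\ep E_0+E_{k-1}\;.
\]
By (\ref{values}) and (\ref{pair}), $E_0=-\mathcal{A}_{k-1}\mathcal{B}_{k-1}Y$ and $E_{k-1}=\ep\mathcal{A}_{k-1}\mathcal{B}_{k-1}W$. The common map $\mathcal{A}_{k-1}\mathcal{B}_{k-1}$ cancels by (\ref{inj}). This is the first equation, and the others follow by permuting the legs cyclically.
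\epf

Taking the sum and the differences of (\ref{tri}), we find
\begin{equation}\label{cases}
\begin{array}{ll}
X=Y=W=0 & \textrm{for } k\geq4\;,\\
X=Y=W & \textrm{for } k=3\;,\\
X+Y+W=0 & \textrm{for } k=2\;.
\end{array}
\end{equation}
Under (E), the cases $k\leq3$ are settled by the following algebraic fact.

\begin{stat}\label{alg}
Let $\ma$ be as in (E), and let $M:\ma\to\ma$ be linear. All identities below are assumed for all $A,B,C\in\ma$.
\begin{itemize}
\item[(i)] If $[MA,B]=[A,MB]$, then $M$ is a scalar.
\item[(ii)] If $[MA,B]=-[A,MB]$ and
\begin{equation}\label{cyc}
[[MA,B],C]+[[MB,C],A]+[[MC,A],B]=0\;,
\end{equation}
then $M=0$.
\end{itemize}
\end{stat}
\pf The hypotheses are linear in $M$ and also hold for the map $A\mapsto M(A^\dagger)^\dagger$. So we may assume that $M$ preserves Hermitian matrices. We shall use that a Hermitian $N\in\g$ with $[N,[N,\ma]]=0$ is zero. Indeed, $\ad N$ is diagonalisable, so $N$ lies in the centraliser of $\ma$.

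(i) Every polynomial in $M$ satisfies the same identity. Applied to spectral projectors, this shows that different generalised eigenspaces commute. By (E), $M$ has a single eigenvalue $\lambda$, which is then real. If $M\neq\lambda$, some power $P$ of $M-\lambda$ has $P\neq0$ and $P^2=0$. Choose a Hermitian $A$ with $N=PA\neq0$. Then $[N,A]=[A,N]$, so $[N,A]=0$. Also $[N,PB]=[A,P^2B]=0$. Hence $[N,[N,B]]=[N,[A,PB]]=0$, a contradiction.

(ii) By (i), $M^2$ is a scalar $\mu^2$. Suppose $\mu\neq0$. Each of the eigenspaces $\ma_\pm$, with the eigenvalues $\pm\mu$, is commutative. For $A,C\in\ma_+$ and $B\in\ma_-$, equation (\ref{cyc}) becomes $2\mu[[A,B],C]=0$. The same holds with the signs exchanged. So $[\ma_+,\ma_-]$ lies in the centraliser and vanishes. Then $\ma$ is commutative, contrary to (E).

Thus $M^2=0$. Take a Hermitian $C$ and put $B=N=MC$ in (\ref{cyc}). The first two terms vanish, and the third gives $[[N,A],N]=0$. So $N=0$, and $M=0$.
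\epf

We can now give the local solution of the leading equation.

\begin{stat}\label{local}
There is $\rho=\rho(D)$ with the following property. Let $z$ be a connected family of weight $m$, let $S$ be a connected set of $m$ sites, and let $\partial z$ vanish on all subsets of the $\rho m$-neighbourhood of $S$.
\begin{itemize}
\item[(i)] Under (I), $z_S=0$ if $m\geq5$.
\item[(ii)] Under (E), $z_S=0$ if $m\geq3$. If $m=2$, then $z_e=\lambda h_e$ with one $\lambda$ for all bonds $e$ meeting $S$.
\end{itemize}
\end{stat}
\pf Put $k=m-1$. The implication (\ref{segment}) uses $k$ steps, and each induction step in Statement \ref{path} loses one of the equations (\ref{line}). Thus everything above takes place within a distance $O(m)$ of $S$.

By (\ref{segment}) and (\ref{aprime}), $z_S=0$ follows from $a'=0$. In turn, $a'=0$ follows from $X=0$, by (\ref{inj}) for $c$ and then for $b$. So (\ref{cases}) proves (i).

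Assume (E). In $[a',b]=\ep[a,b']$, the right-hand side has its tensor factor at the outer end of $a$ in $\ma$. By (\ref{inj}), so does $a'$. The relation (\ref{prime}) between $a$ and $a_2$ gives the same conclusion for the central factor. Since the exchange matrix is invertible, $a'$ is obtained from $a$ by applying some $M_a:\ma\to\ma$ at the centre. Define $M_b,M_c$ likewise. Comparing coefficients of the outer factors in (\ref{pair}), we get
\[
[M_aA,B]=\ep[A,M_bB]=\ep[A,M_cB]\qquad (A,B\in\ma)\;.
\]
Hence $M_b=M_c$, and by symmetry all three maps equal one map $M$.

For $k=2$, (\ref{cases}) is (\ref{cyc}), so $M=0$. For $k=3$, $M$ is a scalar, so the Jacobi identity gives $X+Y+W=0$. Together with (\ref{cases}) this gives $X=0$.

For $k=1$, $M$ is again a scalar, so $z_{\{x,x+u\}}=\lambda(x)h_{x,x+u}$ for each $x$ near $S$. Take any bond $e=\{x,y\}$ there, with $\ell(x)\leq\ell(y)$. The leading equation on the path $x,y,y+u$ gives $z_e=\lambda(y)h_e$ by (\ref{inj}). In particular $z_{\{x-u,x\}}=\lambda(x)h_{x-u,x}$. The equation on the path $x-u,x,y$ now gives $z_e=\lambda(x)h_e$. So $\lambda(x)=\lambda(y)$.
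\epf

\section{Case 1: local charges}

\begin{stat}\label{main1}
Let the Hamiltonian (\ref{H}) on $\Z^d$, $d\geq2$, satisfy (I). Then every local charge has weight at most $4$, and the translation-invariant local charges form a finite-dimensional space. If $H$ satisfies (E), every local charge has the form $\lambda H+\sum_xN_x$ with one-site operators $N_x$.
\end{stat}
\pf Let $z$ be the leading part of a local charge of weight $m$. Suppose $z_S\neq0$ for a disconnected $S$. Statement \ref{shift} gives sets $S'$ with $z_{S'}\neq0$ which meet $S$ and contain $x_\nu$, for arbitrarily large $\nu$. This contradicts locality. So $z$ is connected, and Statement \ref{local} gives $m\leq4$.

By (\ref{segment}), a translation-invariant leading part is determined by its value on one segment. Hence the space of translation-invariant local charges has dimension at most $\sum_{m=1}^4(n^2-1)^m$.

Under (E) we have $m\leq2$. If $m=2$, then $z_e=\lambda h_e$ with a constant $\lambda$, and subtracting $\lambda H$ leaves weight at most $1$.
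\epf

\textbf{Remark 1.} The bound on the weight also holds on the honeycomb lattice with injective bonds. Draw it as a brick wall. The horizontal ray going right from a rightmost site of $S$ is free. The two horizontal rays and a staircase starting with the vertical bond form a ``Tripod''. No other geometry entered this bound.
\medskip

\textbf{Remark 2.} A solution of $[H,Q]=\omega Q$ has the same leading equation. So the same bounds on the weight hold for local ladder operators.

\section{Case 2: charges without locality}

In this section we assume (E). The \emph{global symmetry generators} of the interaction form the space
\begin{equation}\label{n}
\mn\;=\;\Bigl\{\,N=\sum_xN_x\;:\;\; N_x\in\g\;,\;\;[h_{xy},N_x+N_y]=0\;\textrm{ for all bonds}\,\Bigr\}\;.
\end{equation}
By (\ref{inj}), a solution of these equations on a connected set is determined by its value at one site. In particular, evaluation at any site embeds $\mn$ into $\g$.

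\subsection{Part I}

We first solve the leading equation completely. For a symmetric tensor $P\in\mn^{\otimes s}$, let $P(x_1,\dots,x_s)$ be its value at the given sites. Define a family of weight $s+2j$ by
\begin{equation}\label{Ph}
(P\cdot h^j)_S\;=\;\sum P(x_1,\dots,x_s)\,h_{e_1}\cdots h_{e_j}\;,
\end{equation}
the sum being over the ordered partitions of $S$ into $s$ sites and $j$ bonds.

Let $\widehat P$ be the operator obtained by multiplying the factors of $P$. Then (\ref{Ph}) is the part of $\widehat P\,(\sum_e h_e)^j$ of weight $s+2j$. On any finite set of sites this operator commutes with $\sum_e h_e$, so $\partial(P\cdot h^j)=0$. The family (\ref{Ph}) vanishes on sets with more than $s+j$ components. On a set of $s$ isolated sites and $j$ isolated bonds, all its $s!\,j!$ terms are equal. It vanishes on all other sets with $s+j$ components.

\begin{stat}\label{kernel}
There is $\kappa=\kappa(D)$ such that, on $\Z^d$ or on a torus with $L\geq\kappa m^4$, every family of weight $m\geq1$ with $\partial z=0$ has the form
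\[
z\;=\;\sum_{0\leq 2j\leq m}P_j\cdot h^j\;,\qquad P_j\in\operatorname{Sym}^{m-2j}\mn\;.
\]
\end{stat}
\pf Let $z\neq0$, and let $r$ be the largest number of components of a set $S$ with $z_S\neq0$. We shall lower $r$ by subtracting one family (\ref{Ph}). Call a set \emph{$R$-sparse} if it has $m$ sites and $r$ components, at mutual distances greater than $R$.
\medskip

\emph{Step 1. For any given $R=O(m^2)$, $z$ is non-zero on some $R$-sparse set.}

Work first on $\Z^d$. Take $S$ with $r$ components and $z_S\neq0$, and apply Statement \ref{shift}. By the maximality of $r$, the set $S'$ consists of one component containing $x_\nu$ and of one component inside each of the other components of $S$. Thus one component moves, while the others can only shrink.

Do this for $i=1,\dots,r-1$ with $\nu=(r-i)K$. At the $i$-th move start from a site with the largest value $t_i$ of $\ell$ among the components not yet moved. Then $t_1\geq t_2\geq\cdots$. The $i$-th moved component lies in the region $\ell>t_i+(r-i)K-m$. All later rays and components lie in the region $\ell\leq t_i+(r-i-1)K$. So for a suitable $K=O(R+m)$ all the rays are free and the final set is $R$-sparse.

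The whole process stays within a distance $O(m^3)$ of $S$. On the torus, each coordinate projection of $S$ has a gap of length at least $L/m$. Cut the torus in the middle of these gaps. For large $\kappa$ the process does not approach the cuts, so it works unchanged.
\medskip

\emph{Step 2. On sparse sets each component obeys the leading equation separately.}

Let $S=S_1\cup\dots\cup S_r$ be $R_0$-sparse, where $R_0$ is a large constant times $m^2$. Let $U_i$ be the $R_0/3$-neighbourhood of $S_i$. No bonds join different $U_i$. Let $q$ be the restriction of $z$ to the sets $S'_1\cup\dots\cup S'_r$ with $\emptyset\neq S'_i\subset U_i$. By the maximality of $r$, it vanishes unless all $S'_i$ are connected.

An isolated site is never removed in (\ref{d}). Therefore $(\partial_1+\dots+\partial_r)q=0$, where $\partial_i$ is the operator (\ref{d}) inside $U_i$. These operators commute, so
\[
\partial_1^{\,m}q\;=\;(-\partial_2-\dots-\partial_r)^mq\;.
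\]
Every term on the left has more than $m$ sites in $U_1$, and every term on the right has at most $m$. Hence both sides vanish.

Fix $S_2,\dots,S_r$ and apply any linear functional to their tensor factors. This turns $q$ into a connected family $\zeta$ on $U_1$, of weight $|S_1|$, with $\partial^m\zeta=0$. Suppose that $\partial^{t+1}\zeta=0$ in some neighbourhood of $S_1$, where $1\leq t<m$. Apply Statement \ref{local} to $\partial^t\zeta$, in a neighbourhood smaller by $2\rho m$. If its weight is at least $3$, it vanishes there. Otherwise $t=|S_1|=1$ and
\[
[h_{xy},\zeta_x+\zeta_y]\;=\;\lambda h_{xy}\;.
\]
Multiplying by $h_{xy}$ and taking the trace, we get $\lambda=0$. So $\partial^t\zeta=0$ in both cases. Descending in $t$, we obtain $\partial\zeta=0$ within the distance $R_0/3-2\rho m^2$ of $S_1$. Thus Statement \ref{local} applies to $\zeta$ itself. The same is true for each $S_i$.

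It follows that $z_S=0$ unless all the components are sites or bonds. Their numbers must be $s=2r-m$ and $j=m-r$, and by Step 1 this case does occur. Put $R=2R_0$. For points $x_1,\dots,x_s,y_1,\dots,y_j$ at mutual distances greater than $R$, and any bonds $e_i\ni y_i$, we have shown that
\begin{equation}\label{tau}
z_{\{x_1,\dots,x_s\}\cup e_1\cup\dots\cup e_j}\;=\;\tau(x_1,\dots,x_s;y_1,\dots,y_j)\;h_{e_1}\cdots h_{e_j}\;,
\end{equation}
where $\tau\in\g^{\otimes s}$ does not depend on the choice of the bonds. Call a \emph{move} the replacement of one point by a neighbour, keeping the distances greater than $R$. A move of $y_i$ does not change $\tau$. For a move $x_i\to x_i'$ we have
\begin{equation}\label{move}
[\,h_{x_ix'_i}\,,\;\tau(\dots,x_i,\dots)+\tau(\dots,x'_i,\dots)\,]\;=\;0\;.
\end{equation}

\emph{Step 3. The tensor $\tau$ is built of global symmetries.}

We need a geometric observation. Remove from the lattice the cubes of radius $R$ around points at mutual distances greater than $3R$. Then the rest is connected. Indeed, from any remaining site one can move away from the nearest cube along bonds. At a distance $O(1)$ from the cubes, every unit step can be replaced by a bounded path of bonds. Finally, since $d\geq2$, unit steps lead around each cube.

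Call a configuration of our $r$ labelled points \emph{wide} if its distances exceed $3R$. Any two wide configurations are joined by moves: pass through a third one far from both, carrying one point at a time. For large $\kappa$ the torus has room for this.

Fix a wide configuration. If $s\geq1$, let $V\subset\g$ be the smallest subspace with $\tau\in V\otimes\g^{\otimes(s-1)}$. Moves of the points other than $x_1$ do not change $V$. Indeed, by (\ref{move}) and (\ref{inj}), a functional on the first factor kills $\tau$ before such a move exactly when it kills $\tau$ after it.

Each $N_{x_1}\in V$ is obtained from $\tau$ by a functional on the other factors. Letting $x_1$ vary, we extend it to a solution of the equations (\ref{n}) on the complement $\Omega$ of the cubes around the other points. Now carry those points to new positions, at distances greater than $3R$ from each other and from all the old points. This gives a second extension, on a set $\Omega'$. The two agree at $x_1$, hence on the connected set $\Omega\cap\Omega'$. Every bond lies in $\Omega$ or in $\Omega'$, so together they define an element of $\mn$.

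The same holds for each tensor factor. So, at the fixed configuration, $\tau=P(x_1,\dots,x_s)$ for a unique $P\in\mn^{\otimes s}$. This is also true for $s=0$, when $P$ is a number. The difference $\tau-P$ obeys the same rules under moves as $\tau$. By (\ref{inj}) it stays zero under moves, so it vanishes on all wide configurations. Since (\ref{tau}) does not depend on the numbering of the sites, $P$ is symmetric.
\medskip

The family $z-P\cdot h^j/(s!\,j!)$ solves (\ref{lead}). It vanishes on the sets with more than $r$ components and on all $3R$-sparse sets. By Step 1 it vanishes on all sets with $r$ components. Induction on $r$ completes the proof.
\epf

\subsection{Part II}

It remains to pass from leading parts to operators. The fields reappear at this point.

\begin{stat}\label{main2}
Let the Hamiltonian (\ref{H}) on $(\Z/L\Z)^d$, $d\geq2$, satisfy (E). Let $Q$ be any operator of weight $m$ commuting with $H$, where $L\geq\kappa m^4$. Then
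\begin{equation}\label{final}
Q\;=\;\sum_{0\leq2j\leq m}p_j\,H^j\;,
\end{equation}
where $p_j$ is a polynomial of degree at most $m-2j$ in the elements of $\mn$, and $[H,p_j]=0$.
\end{stat}
\pf For $m=0$ there is nothing to prove. Otherwise, the leading part of $Q$ is $\sum_iP_i\cdot h^i$ by Statement \ref{kernel}. Let $j$ be the smallest index with $P_j\neq0$, and put $P=P_j$, $s=m-2j$. It is enough to prove that $[H,\widehat P]=0$. Then we can subtract the charge $\widehat PH^j$ from $Q$ and repeat, first raising $j$ and then lowering $m$. We may assume $s\geq1$.

The operator $Q'=Q-\sum_i\widehat P_iH^i$ has weight less than $m$. Let $z'$ be its part of weight $m-1$. Let $\delta$ be $\ad F$, acting as a derivation on tensors of operators of weight one. Then $[H,\widehat P_i]=\widehat{\delta P_i}$, and the part of $[H,Q]=0$ of weight $m$ reads
\[
\sum_{i\geq j}(\delta P_i)\cdot h^i+\partial z'\;=\;0\;.
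\]
Evaluate this on a set of $s$ isolated sites and $j$ isolated bonds $e_1,\dots,e_j$. The terms with $i>j$ vanish there, and $\partial z'$ is a sum of commutators with $h_{e_1},\dots,h_{e_j}$. Multiply by $h_{e_1}\cdots h_{e_j}$ and take the trace over the sites of these bonds. The commutators drop out, and we obtain
\begin{equation}\label{dP}
(\delta P)(x_1,\dots,x_s)=0
\end{equation}
whenever $x_1,\dots,x_s$ are distinct and no two are neighbours.

Take any functional $\psi$ on $\mn^{\otimes(s-1)}$, and put $G=[F,(1\otimes\psi)P]$. Choose distinct non-neighbouring sites $x_2,\dots,x_s$. Evaluation at them is injective, so $\psi$ is induced by a functional on $\g_{\{x_2,\dots,x_s\}}$. Apply the latter to (\ref{dP}). The term in which $\delta$ acts on the first factor gives $G_{x_1}$, and the other terms have their first factor in $\mn$. So $G$ coincides with an element of $\mn$ outside $x_2,\dots,x_s$ and their neighbours.

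Make a second choice of these sites, far from the first. The two elements of $\mn$ agree at some site, so they are equal, and $G\in\mn$. As $\psi$ was arbitrary and $P$ is symmetric, $\delta P\in\mn^{\otimes s}$. Now (\ref{dP}) gives $\delta P=0$, as required.
\epf

\begin{stat}\label{main3}
Let the Hamiltonian (\ref{H}) on $\Z^d$, $d\geq2$, satisfy (E), and let $\inf_e\|h_e\|>0$. Let $Q$ be a charge of finite weight with $\|Q_S\|\to0$ as the diameter of $S$ tends to infinity. Then $Q=\lambda H+\sum_xN_x$ with one-site operators $N_x$.
\end{stat}
\pf First we check that the elements of $\mn$ do not decay. By (\ref{n}), $\ad N_x$ preserves $\ma$. In suitable bases, depending only on the bond, the matrices of $\ad N_x$ and $\ad N_y$ on $\ma$ at the two ends of a bond are negative transposes of each other. Hence $\tr_{\ma}(\ad N_x\,\ad N_x^\dagger)$ does not depend on $x$. This is a positive definite form on $\mn$, and it is bounded by a constant times $\|N_x\|^2$. So the evaluation maps have uniformly bounded inverses on their images.

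Write the leading part of $Q$ as in Statement \ref{kernel}, and take the smallest $j$ with $P_j\neq0$. On the sets of $s=m-2j$ isolated sites and $j$ isolated bonds, $\|Q_S\|$ is bounded from below by a positive constant. If $s+j\geq2$, such sets have arbitrarily large diameter, which is impossible. So either $m=1$, or $m=2$ and the leading part is that of $\lambda H$.
\epf

\textbf{Remark 3.} For $h_e=J_e\,\vec S_x\cdot\vec S_y$, with any spin and any $J_e\neq0$, the map $\ad N_x$ is a derivation of $\ma=\mathfrak{sl}_2$. So $N_x$ is a spin component, and $\mn$ is spanned by the components of the total spin. Thus every conserved operator of weight at most $(L/\kappa)^{1/4}$ is a polynomial in $H$ and the total spin. For the XYZ model with three distinct non-zero values of $|J^{\alpha\alpha}|$ one has $\mn=0$, and only the polynomials in $H$ remain.
\medskip

\textbf{Remark 4.} The dimension is used twice. The ``Tripod'' removes the higher local charges. The possibility of exchanging two distant points, in Step 3, makes $P$ symmetric and so removes charges of the Yangian type. The last requirement in (E) cannot be dropped: two decoupled layers, viewed as one lattice, have two conserved energies.

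\section{Summary and concluding remarks}

We have shown that no injective two-body spin Hamiltonian on $\Z^d$, $d\geq2$, has a tower of local charges of growing weight. For a non-degenerate exchange interaction, all conserved operators of weight up to a constant times $L^{1/4}$ are given by (\ref{final}), whatever their spatial range. Both facts rest on the three equations (\ref{tri}).

Under (I) alone, the weights $3$ and $4$ are not excluded by (\ref{cases}), and we do not know whether such charges exist. Non-injective interactions, such as the Ising one, require the equations of lower weight, where the fields take part \cite{Ch,FT}. The principal open question concerns quasi-local charges of infinite weight \cite{ST}. They have no leading part, and the present method does not apply to them.

\begin{thebibliography}{99}

\bibitem{Be} D.~Bernard, \emph{An introduction to Yangian symmetries}, Int. J. Mod. Phys. B \textbf{7} (1993) 3517.

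\bibitem{CM} S.~Coleman and J.~Mandula, \emph{All possible symmetries of the $S$ matrix}, Phys. Rev. \textbf{159} (1967) 1251.

\bibitem{Ki} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Phys. \textbf{321} (2006) 2.

\bibitem{Sh} N.~Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, EPL \textbf{128} (2019) 17002, arXiv:1803.02637.

\bibitem{ST} N.~Shiraishi and H.~Tasaki, \emph{The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities}, arXiv:2412.18504.

\bibitem{Ch} Y.~Chiba, \emph{Proof of absence of local conserved quantities in two- and higher-dimensional quantum Ising models}, arXiv:2412.18903.

\bibitem{FT} M.~Futami and H.~Tasaki, \emph{Absence of nontrivial local conserved quantities in the quantum compass model on the square lattice} (2025).

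\bibitem{Fu} M.~Futami, \emph{Absence of nontrivial local conserved quantities in the Hubbard model on the two or higher dimensional hypercubic lattice}, arXiv:2507.20106.

\bibitem{IS} F.~Ishii and M.~Sanatani, \emph{Proof of the absence of local conserved quantities in the Holstein model}, arXiv:2605.19606.

\bibitem{Ho} A.~Hokkyo, \emph{Rigorous test for quantum integrability and nonintegrability}, arXiv:2501.18400.

\bibitem{DHM} W.~De Roeck, A.~Hannani and R.~Mehta, \emph{Typicality of non-integrability in spin systems}, arXiv:2612.44921.

\end{thebibliography}

\end{document}
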